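# A doubling proof of the Adams–Rosenblatt theorem on moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Rosenblatt proved that certain integrable functions have a divergent moving average under every ergodic transformation. We give a one-page proof that uses no ergodic theory beyond the mean ergodic theorem. One telescoping sum replaces their stopping times, Rokhlin towers and covering argument. The proof applies to every function in $L^1\setminus L^p$ that is bounded below, works with the prescribed lengths $\lceil n^{1/(p-1)}\rceil$, and makes the upper limit infinite. Separately, we give a short proof of their theorem on Bernoulli maps and extend it from bounded functions to $L^p$.

## 1. Introduction

Let $T$ be a measure-preserving map of a probability space $(X,\mu)$. For real $f\in L^1$ write

$$A_mf=\frac1m\sum_{i=1}^m f\circ T^i .$$

The *moving averages* with shifts $v_n$ and lengths $L_n$ are

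$$A_{L_n}f(T^{v_n}x)=\frac1{L_n}\sum_{i=v_n+1}^{v_n+L_n}f(T^ix).$$

### Known results

Bellow, Jones and Rosenblatt [4] characterized the sequences $(v_n,L_n)$ for which these averages converge almost everywhere for all $f$ and $T$. Adams and Rosenblatt [1] fixed $f$ instead, and asked whether some ergodic $T$ makes all its moving averages converge. From their coboundary theorem [2] they deduced that such a $T$ exists if $f\in L^p$, $p>1$, and only lengths $L_n\ge n^{1/(p-1)}$ are allowed [1, Corollary 9.2].

Their main theorem shows that this can fail outside $L^p$. It concerns a class $\mathcal F_p$ of mean-zero functions. Each $f\in\mathcal F_p$ takes values $a_k>2$ of superpolynomial growth on disjoint sets $C_k$, where $a_k^p\mu(C_k)\to\infty$, and equals $-1$ or $0$ elsewhere.

**Theorem AR** [1, Theorem 8.1]. *Let $p>1$ and $f\in\mathcal F_p$. For every invertible ergodic measure-preserving map $T$ of a standard probability space, there are $v_n$ and $L_n\ge n^{1/(p-1)}$ such that $\limsup_n A_{L_n}f(T^{v_n}x)>0$ almost everywhere.*

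The only previous proof I know is the one in [1]. It defines a stopping time along backward orbits, builds a Rokhlin tower, splits the tower into columns, and applies the Vitali covering lemma in each column. A further lemma rounds the resulting point-dependent lengths and chooses the shifts.

### What is new

We give a simpler proof of a stronger statement.

**Theorem 1.** *Let $T$ be an ergodic measure-preserving map of any probability space. Let $p>1$ and $L_n=\lceil n^{1/(p-1)}\rceil$. If $f\in L^1\setminus L^p$ is bounded below, then there are integers $0<v_1<v_2<\cdots$ such that*

$$\limsup_{n\to\infty}A_{L_n}f(T^{v_n}x)=+\infty\qquad\text{for almost every }x.$$

This contains Theorem AR, because every $f\in\mathcal F_p$ satisfies $f\ge-1$ and $\int|f|^p\,d\mu\ge a_k^p\mu(C_k)\to\infty$.

Section 2 is the entire proof. The new ingredient is Step 1: doubling the length of an average reduces its expected excess over a level $\lambda$ by at most $\lambda$ times the probability of exceeding $\lambda$. The resulting estimate is in the spirit of the reverse maximal inequality in [6], which we do not use. Step 3 is the standard argument behind Sawyer's lemma [8, Lemma 2], also given in [1, Lemma 4.6]. We include it in full.

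Section 3 records consequences, and Section 4 proves a converse with Bernoulli maps. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

Adding a constant, we may assume $f\ge0$. Write $A_m=A_mf$ and $t^+=\max(t,0)$.

**Step 1: doubling.** Fix $\lambda>\int f\,d\mu$, and for $j\ge0$ put

$$e_j=\int(A_{2^j}-\lambda)^+\,d\mu,\qquad q_j=\mu\{A_{2^j}>\lambda\}.$$

For all $a,b\ge0$,

$$(a-\lambda)^++(b-\lambda)^+\le(a+b-2\lambda)^++\lambda\mathbf 1_{a>\lambda}+\lambda\mathbf 1_{b>\lambda}.$$

This is clear if both or neither of $a,b$ exceed $\lambda$. If only one does, say $a$, it follows from $a-\lambda\le(a+b-2\lambda)+\lambda$.

Take $a=A_{2^j}$ and $b=A_{2^j}\circ T^{2^j}$, so that $a+b=2A_{2^{j+1}}$. Integrating and dividing by $2$ gives

$$e_j\le e_{j+1}+\lambda q_j.$$

The mean ergodic theorem in $L^1$ gives $e_j\to0$. Telescoping, we get $e_k\le\lambda\sum_{j\ge k}q_j$.

On the other hand, let $r(x)$ count the indices $1\le i\le2^k$ with $f(T^ix)>2^{k+1}\lambda$. Then $A_{2^k}\ge2r\lambda$. As $r$ is a nonnegative integer, $(A_{2^k}-\lambda)^+\ge r\lambda$. Integrating gives $e_k\ge\lambda2^k\mu\{f>2^{k+1}\lambda\}$. Hence

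$$2^k\mu\{f>2^{k+1}\lambda\}\le\sum_{j\ge k}q_j\qquad(k\ge0).\tag{1}$$

**Step 2: summing.** Multiply (1) by $2^{k(p-1)}$ and sum over $k$:

$$\sum_{k\ge0}2^{kp}\mu\{f>2^{k+1}\lambda\}\le\frac1{1-2^{1-p}}\sum_{j\ge0}2^{j(p-1)}q_j .$$

The left side is infinite because $f\notin L^p$. Thus $\sum_j2^{j(p-1)}q_j=\infty$.

We have $2^j<L_n\le2^{j+1}$ exactly when $2^{j(p-1)}<n\le2^{(j+1)(p-1)}$. The number of such $n$ is asymptotic to $(2^{p-1}-1)2^{j(p-1)}$. For each of them, $f\ge0$ gives $A_{L_n}\ge\frac12A_{2^j}$, and so $\mu\{A_{L_n}>\lambda/2\}\ge q_j$. Since $\lambda$ can be arbitrarily large,

$$\sum_{n\ge1}\mu\{A_{L_n}>t\}=\infty\qquad\text{for every }t>0.\tag{2}$$

**Step 3: choosing the shifts.** For measurable sets $D$ and $E$, the mean ergodic theorem shows that $\mu(D\cap T^{-v}E)$ tends to $\mu(D)\mu(E)$ in Cesàro mean. So there are arbitrarily large $v$ with

$$\mu(D\setminus T^{-v}E)\le\bigl(1-\tfrac12\mu(E)\bigr)\mu(D).\tag{3}$$

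Put $v_0=0$. We choose the shifts in rounds $t=1,2,\dots$. Begin round $t$ with $D=X$, and repeat the following operation. Take the first unused index $n$, put $E=\{A_{L_n}>t\}$, choose $v_n>v_{n-1}$ satisfying (3), and replace $D$ by $D\setminus T^{-v_n}E$.

By (2), the product of the factors $1-\frac12\mu(E)$ tends to zero. After finitely many operations we therefore have $\mu(D)<2^{-t}$. Call this set $D_t$ and end the round.

If $x\notin D_t$, then $A_{L_n}(T^{v_n}x)>t$ for some $n$ used in round $t$. By Borel–Cantelli, almost every $x$ lies outside $D_t$ for all large $t$. This proves the theorem. ∎

## 3. Consequences and scope

**Divergence.** The averages in Theorem 1 converge to $\int f\,d\mu$ in $L^1$, so a subsequence converges to it almost everywhere. The full sequence therefore has no limit, finite or infinite, at almost every point.

**Increasing lengths.** For $p\le2$ the lengths are strictly increasing, since $(n+1)^d-n^d\ge1$ when $d=1/(p-1)\ge1$. For $p>2$, strict increase cannot be required in either Theorem AR or Theorem 1. Indeed, $\mathcal F_p$ then contains functions in $L^2$, to which Theorem 2(b) below applies with exponent $2$.

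**Explicit examples.** Theorem 1 gives Corollaries 8.2 and 8.3 of [1] with explicit mean-zero functions on $(0,1)$.

- The function $x^{-1/2}-2$ lies in $L^q$ for all $q<2$, but not in $L^2$. Under every ergodic map it has a divergent moving average with $L_n=n$.
- The function $\bigl(x\log^2(e/x)\bigr)^{-1}-1$ is integrable, but lies in no $L^p$ with $p>1$. Under every ergodic map, and for every integer $d\ge1$, it has a divergent moving average with $L_n=n^d$. Take $p=1+1/d$.

**The lower bound on $f$ cannot be dropped.** Let the functions $g\circ T^i$ be independent, with $g\in L^{\max(1,p-1)}\setminus L^p$. By independence, $f=g-g\circ T$ lies in $L^1\setminus L^p$. However, $A_Lf=(g\circ T-g\circ T^{L+1})/L$, and $\sum_n\mu\{|g|>\varepsilon L_n\}<\infty$ for every $\varepsilon>0$. By Borel–Cantelli, the moving averages tend to zero almost everywhere for every choice of shifts.

## 4. A converse with Bernoulli maps

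Adams and Rosenblatt also proved that every bounded $f$ admits a Bernoulli map for which all moving averages with $L_n\ge n^\alpha$, $\alpha>1/2$, converge [1, Theorem 5.10]. Part (a) below contains that theorem. Part (b) strengthens their $L^p$ existence result from ergodic maps to Bernoulli maps, without using the coboundary theorem.

**Theorem 2.** *Let $(X,\mu)$ be a nonatomic standard probability space and $f\in L^1$. There is a Bernoulli automorphism $T$ of $X$ such that, for every integer sequence $(v_n)$,*

$$A_{L_n}f\circ T^{v_n}\to\int f\,d\mu\quad\text{almost everywhere}$$

*in each of the following cases:*

*(a) $f$ is bounded and $L_n/\log n\to\infty$;*

*(b) $f\in L^p$, $1<p<\infty$, and $L_n\ge n^{1/(p-1)}$.*

We use two classical facts about the sample means $\bar\xi_m$ of independent copies of a random variable $\xi$. Let $\varepsilon>0$.

- *Hoeffding* [5]. If $|\xi|\le B$, then $\mathbb P(|\bar\xi_m-\mathbb E\xi|>\varepsilon)\le2\exp(-m\varepsilon^2/(2B^2))$.
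- *Baum–Katz* [3]. If $\mathbb E|\xi|^p<\infty$ with $p>1$, then $\sum_m m^{p-2}\rho(m)<\infty$, where $\rho(m)=\mathbb P(\sup_{L\ge m}|\bar\xi_L-\mathbb E\xi|>\varepsilon)$.

The use of Hoeffding's inequality along residue classes follows [1]. Making an isomorphism continuous off a null set is a classical device; compare [7].

**Proof.** We may assume that $X=[0,1]$ with Lebesgue measure and that $f$ is Borel. Partitions and isomorphisms are understood modulo null sets.

Choose a finite or countable partition $(P_a)_{a\in I}$ into at least two sets of positive measure, on each of which $\lfloor f\rfloor$ is constant. Give $Y=I^{\mathbb Z}$ the product topology and the product measure $\nu$ with weights $\mu(P_a)$. This measure is nonatomic. Let $\sigma$ be the shift and $Y_a=\{y:y_0=a\}$.

*The isomorphism.* We construct an isomorphism $\phi:Y\to X$ that takes each $Y_a$ to $P_a$, such that the restriction of $f\circ\phi$ to a set $Y'$ of full measure is continuous.

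Let $E_1,E_2,\dots$ list the sets $\{x:f(x)>q\}$ and $\{x:x>q\}$ for $q\in\mathbb Q$. Then $c=\sum_k3^{-k}\mathbf 1_{E_k}$ is a Borel injection of $X$ into $[0,1]$. If $c(x_m)\to c(x)$, then $\mathbf 1_{E_k}(x_m)\to\mathbf 1_{E_k}(x)$ for every $k$, so $f(x_m)\to f(x)$. Thus $f\circ c^{-1}$ is continuous on $c(X)$. The same formula, applied to the sets $\{y:y_i=a\}$, gives a continuous injection $d:Y\to[0,1]$.

Normalize the measures on $Y_a$ and $P_a$. Let $F_a$ be the distribution function of $d$ on $Y_a$, and let $Q_a$ be the quantile function of $c$ on $P_a$. Both distributions are nonatomic. Hence $F_a$ is continuous, and

$$F_a\circ d:Y_a\to(0,1),\qquad c^{-1}\circ Q_a:(0,1)\to P_a$$

are isomorphisms. Define $\phi$ on the open set $Y_a$ as their composition. The monotone function $Q_a$ is continuous outside a countable set, whose preimage in $Y_a$ is null. So $\phi$ has the required properties.

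*Convergence.* Put $T=\phi\sigma\phi^{-1}$, and fix $(v_n,L_n)$ as in (a) or (b). Call $u\in L^1(\nu)$ *good* if its moving averages under $\sigma$ tend to $\int u\,d\nu$ almost everywhere. Write $f\circ\phi=g+h$ with $g=\lfloor f\circ\phi\rfloor$. Then $g$ depends only on $y_0$, while $h$ is bounded and continuous on $Y'$. It suffices to show that both are good.

Suppose first that $|u|\le B$ and that $u$ depends on $s$ consecutive coordinates. The functions $u\circ\sigma^i$ are independent as $i$ runs through one residue class modulo $s$. Since $A_Lu$ is a convex combination of the averages over these classes, Hoeffding's inequality gives

$$\nu\Bigl\{\Bigl|A_Lu-\int u\,d\nu\Bigr|>\varepsilon\Bigr\}\le2s\exp\Bigl(-\frac{\lfloor L/s\rfloor\varepsilon^2}{2B^2}\Bigr).$$

In both cases $L_n/\log n\to\infty$, so this bound is summable along $(L_n)$. By invariance and Borel–Cantelli, $u$ is good.

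For $y\in Y'$, let $h_r^-(y)$ and $h_r^+(y)$ be the infimum and supremum of $h$ over the points of $Y'$ that agree with $y$ in coordinates $-r,\dots,r$. These functions are good by the preceding paragraph, and $h_r^-\le h\le h_r^+$. Continuity and bounded convergence give $\int(h_r^+-h_r^-)\,d\nu\to0$. Hence $h$ is good.

In case (a), $g$ is bounded and therefore good. In case (b), apply Baum–Katz to the independent functions $g\circ\sigma^i\in L^p$. Since $\rho$ is nonincreasing, we obtain $\sum_j2^{j(p-1)}\rho(2^j)<\infty$. The count in Step 2 then gives

$$\sum_n\rho(L_n)\le\sum_n\rho\bigl(\lceil n^{1/(p-1)}\rceil\bigr)<\infty$$

for every $\varepsilon>0$. By invariance and Borel–Cantelli, $g$ is good. ∎

Together, Theorems 1 and 2 give an exact criterion.

**Corollary 3.** *Let $f$ be integrable and bounded below on a nonatomic standard probability space, and let $1<p<\infty$. Some ergodic map makes every moving average of $f$ with $L_n\ge n^{1/(p-1)}$ converge almost everywhere if and only if $f\in L^p$. In that case the map can be chosen Bernoulli.*
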